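\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title[Simplices versus cross-polytopes]{Minimum energy states for interacting particles:\\ simplices versus cross-polytopes}
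\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let particles in $\R^n$ interact through the potential $|x|^\al/\al-|x|^\bt/\bt$ with $\al>\bt\ge2$. Davies, Lim and McCann showed that equal masses at the vertices of a regular simplex minimize the energy precisely when $\al$ is at least some threshold $\al_{\Delta^n}(\bt)$, which they bounded above and below. We determine this threshold for every $\bt$ and every $n$. For $n\ge2$ it is the curve on which the simplex and the best cross-polytope have equal energy, so a lower bound of Davies is sharp. On this curve, for $\bt>2$, these two configurations are the only minimizers, and just below it only the cross-polytope remains. For $n=1$ the threshold is the curve on which the Euler--Lagrange condition fails at the midpoint. The question whether the Euler--Lagrange condition determines the threshold therefore has a positive answer on the line, and a negative answer in all higher dimensions.
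\end{abstract}

\maketitle

\section{Introduction}

Differences of power laws are a standard model for particles which repel each other at short range and attract each other at long range. A distribution $\mu$ in the space $\cP(\R^n)$ of Borel probability measures is assigned the energy
\[
\cE_{W_{\al,\bt}}(\mu)=\frac12\iint W_{\al,\bt}(x-y)\,d\mu(x)\,d\mu(y),\qquad W_{\al,\bt}(x)=\frac{|x|^\al}{\al}-\frac{|x|^\bt}{\bt}.
\]
For $\bt\le2$ a number of minimizers are known explicitly, largely thanks to convexity \cite{DLM1,Fr,FM,Lo}. We are concerned with the mildly repulsive regime $\al>\bt\ge2$. When $\bt>2$, minimizers have finite support \cite{CFP}, and the only ones identified so far belong to the set $\cP_{\Delta^n}$ of uniform measures on the vertices of a regular $n$-simplex of unit diameter.

Lim and McCann \cite{LM} proved that these simplices minimize when $\al$ is large. Davies, Lim and McCann \cite[Theorems 1.2 and 1.5]{DLM2} then established the following two facts.
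\begin{itemize}
\item[(A)] If $\cP_{\Delta^n}$ minimizes at $(\al,\bt)$, then it is the set of all minimizers at every other pair $\al'>\bt'$ with $\al'\ge\al$ and $\bt'\ge\bt$.
\item[(B)] For each $\bt\ge2$ there is a threshold $\al_{\Delta^n}(\bt)\ge\bt$ such that, for $\al>\bt$, simplices minimize if and only if $\al\ge\al_{\Delta^n}(\bt)$. It equals $\bt$ exactly when $\bt$ is at least some number $\bt_n$. At $\bt=2$ it equals $3$ if $n=1$, and $4$ if $n\ge2$.
\end{itemize}
They gave an upper bound for the threshold, and the lower bound
\[
\underline\al^+_{\Delta^n}(\bt)=\inf\{\al>\bt \mid \spt\nu\subseteq\argmin(W_{\al,\bt}*\nu)\},\qquad \nu\in\cP_{\Delta^n},
\]
which comes from the Euler--Lagrange condition. Their bounds meet as $n\to\infty$. They asked for the values of $\bt_n$ and $\al_{\Delta^n}$, and whether $\al_{\Delta^n}\equiv\underline\al^+_{\Delta^n}$ \cite[Remark 1.6]{DLM2}. Davies \cite{Da} later obtained another lower bound by comparing the simplex with an optimally scaled cross-polytope. To our knowledge, the threshold has not been determined in any dimension for any $\bt\in(2,\bt_n)$. It still enters as an implicit function in the recent work of Lim and Seo \cite{LS} on small diffusion.

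We compute it here in all cases.

\begin{definition}[Threshold functions and cross-polytopes]
For $t>0$ set
\[
\Theta_1(t)=\frac{2^{-t}-2^{-1}}{t},\qquad
\Theta_n(t)=\frac1t\log\frac{(n+1)(2n-2+2^{t/2})}{2n^2}\quad(n\ge2).
\]
For $n\ge2$, let $\cP_{\Diamond^n}$ consist of the images under rigid motions of
\[
\frac1{2n}\sum_{i=1}^n\big(\delta_{Le_i/\sqrt2}+\delta_{-Le_i/\sqrt2}\big),\qquad
L^{\al-\bt}=\frac{2n-2+2^{\bt/2}}{2n-2+2^{\al/2}}.
\]
\end{definition}

Each $\Theta_n$ decreases strictly to a unique minimum and then increases strictly; see \cite[\S4.2]{DLM2} for $n=1$ and Lemma \ref{L:curve} for $n\ge2$.

\begin{theorem}[Exact transition threshold]\label{T:threshold}
Let $n\ge1$ and $\al>\bt\ge2$. The measures in $\cP_{\Delta^n}$ minimize $\cE_{W_{\al,\bt}}$ on $\cP(\R^n)$ if and only if
\[
\Theta_n(\al)\ge\Theta_n(\bt).
\]
Thus $\al_{\Delta^n}(\bt)$ is the largest solution of $\Theta_n(\al)=\Theta_n(\bt)$, and $\bt_n$ is the minimum point of $\Theta_n$.
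\end{theorem}

For example, $\bt_1\approx2.421$, $\bt_2\approx2.820$ and $\bt_3\approx2.839$. The ``only if'' part is the lower bound of \cite{DLM2} when $n=1$, and that of \cite{Da} when $n\ge2$. The converse is new. It follows from a classification of the minimizers on the critical curve.

\begin{theorem}[Minimizers at and just below the threshold]\label{T:classify}
Let $2<\bt<\al$ satisfy $\Theta_n(\al)=\Theta_n(\bt)$.
\begin{enumerate}
\item[(i)] If $n=1$, then $\argmin\cE_{W_{\al,\bt}}=\cP_{\Delta^1}$.
\item[(ii)] If $n\ge2$, then $\argmin\cE_{W_{\al,\bt}}=\cP_{\Delta^n}\cup\cP_{\Diamond^n}$.
\item[(iii)] If $n\ge2$, then $\argmin\cE_{W_{\al',\bt'}}=\cP_{\Diamond^n}$ for all $(\al',\bt')$ sufficiently close to $(\al,\bt)$ with $\Theta_n(\al')<\Theta_n(\bt')$.
\end{enumerate}
\end{theorem}

So for $n\ge2$ the minimizer jumps at the threshold: from a triangle to a square in the plane, and from a tetrahedron to an octahedron in space. The first variation at the simplex does not detect this jump.

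\begin{corollary}[The Euler--Lagrange bound is sharp only on the line]\label{C:EL}
We have $\underline\al^+_{\Delta^1}\equiv\al_{\Delta^1}$. If $n\ge2$, then $\underline\al^+_{\Delta^n}(\bt)<\al_{\Delta^n}(\bt)$ for every $\bt\in(2,\bt_n)$.
\end{corollary}

\begin{remark}[What remains open]
We do not determine how far the cross-polytope phase extends below the threshold. Nor do we identify the minimizers below the threshold when $n=1$.
\end{remark}

\begin{remark}[Methods]
On the line we use a positive definite interpolating minorant, as in the linear programming method for energy \cite{CK}; Fourier analysis was applied to the case $\bt=2$ by Frank \cite{Fr}. For $n\ge2$ we start from the sum of squares which governs the exponents $(4,2)$ in \cite{Lo,DLM2}. The main new ingredient is Lemma \ref{L:sphere}, an inequality on the sphere which is sharp for the simplex and the cross-polytope simultaneously. It is a three-point bound in the spirit of \cite{BV,CW}; see \cite{BFG} for other bounds of this type for centered isotropic measures. Explicit estimates then show that leaving the sphere costs more than it gains. No step relies on a computer.
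\end{remark}

Besides (A) and (B), we use two known facts.
\begin{itemize}
\item[(C)] Minimizers exist and have compact support \cite{DLM1}. The diameter of the support is at most $(\al/\bt)^{1/(\al-\bt)}$, the positive zero of the potential \cite[Lemma 1]{KKLS}.
\item[(D)] If $n\ge2$ and $2<\bt<4$, then $\cE_{W_{\bt,2}}$ is minimized by the uniform measure on a sphere \cite{DLM1}.
\end{itemize}
As in \cite{DLM2}, it is convenient to rescale the potential to
\[
\overline w(r)=\frac{\bt r^\al-\al r^\bt}{\al-\bt},\qquad\text{so that}\quad \overline w(1)=-1,\quad \overline w'(1)=0.
\]

\section{Classifying minimizers at the threshold for $n=1$}

\begin{proof}[Proof of Theorem \ref{T:classify}(i)]
Since $\Theta_1(2)=\Theta_1(3)$, we have $2<\bt<\bt^*<\al<3$, where $\bt^*$ is the minimum point of $\Theta_1$. The hypothesis says that $\overline w(\frac12)=-\frac12$. The polynomials
\[
P_3(r)=2r^3-3r^2,\qquad P_5(r)=-r^5+\tfrac52r^4-\tfrac52r^2
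\]
also take the value $-\frac12$ at $\frac12$, and have value $-1$ and slope $0$ at $1$. Their slopes at $\frac12$ are $-\frac32$ and $-\frac{25}{16}$. Define $\theta$ by $\overline w'(\frac12)=-\frac32-\frac\theta{16}$. We claim that $0<\theta<\frac12$.

By Descartes' rule for real exponents, $\overline w-P_3$ has at most three positive zeros, counted with multiplicity. It is positive near $0$, vanishes at $\frac12$ and vanishes doubly at $1$. So its slope at $\frac12$ is negative, that is, $\theta>0$.

Next let $w^*(r)=r^{\bt^*}(\bt^*\log r-1)$ and $v=\bt^*\log2$. The equation $\Theta_1'(\bt^*)=0$ reads $(1+v)e^{-v}=\frac12$, so $w^*(\frac12)=-\frac12$ and $v<1.7$. The function $\overline w-w^*$ also has at most three positive zeros. It vanishes at $\frac12$ and doubly at $1$, and it is negative near $0$. Hence $\overline w'(\frac12)>(w^*)'(\frac12)=-2v^2e^{-v}/\log2>-1.53$, which gives $\theta<\frac12$.

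Put $P=(1-\theta)P_3+\theta P_5$. The coefficients of $r^2,r^\bt,r^\al,r^3,r^4,r^5$ in $\overline w-P$ have signs $+,-,+,-,-,+$. There are four sign changes, and there are double zeros at $\frac12$ and $1$. Therefore $\overline w>P$ at all other positive $r$. On $[0,1]$, the polynomial $P$ agrees with the Fourier series
\[
\widetilde P(r)=-\frac12+\sum_{k\ge1\text{ odd}}\Big(\frac{48(1-\theta)}{\pi^4k^4}+\frac{480\,\theta}{\pi^6k^6}\Big)\cos k\pi r .
\]
For $0\le r\le1$ we have
\[
P(1+r)-\widetilde P(1+r)=P(1+r)-P(1-r)=4(1-\theta)r^3-2\theta r^5\ge0.
\]
Thus $\overline w\ge\widetilde P$ on $[0,2]$, with equality only at $0,\frac12,1$.

By (C), a minimizer $\mu$ has diameter less than $2$. Consequently
\[
\iint\overline w(|x-y|)\,d\mu\,d\mu\ge\iint\widetilde P(x-y)\,d\mu\,d\mu\ge-\frac12,
\]
which is the value attained on $\cP_{\Delta^1}$. Equality forces a translate of $\mu$ to be supported in $\{0,\frac12,1\}$ and to satisfy $\int e^{i\pi x}d\mu=0$. Hence $\mu\in\cP_{\Delta^1}$.
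\end{proof}

\section{Identifying minimizers for $n\ge2$}\label{S:reduction}

From now on $n\ge2$, and
\[
\iota=1/n,\qquad d=1+\iota,\qquad a=\al/2,\qquad b=\bt/2.
\]
Square brackets denote divided differences. We use the Hermite--Genocchi formula
\[
f[x_0,\dots,x_j]=\la f^{(j)}(\xi)\ra/j!,
\]
where $\la\cdot\ra$ is the average over $\xi=\sum\lambda_ix_i$ with $(\lambda_i)$ uniform on the standard simplex. The variable $\xi$ has mean $\bar x=\sum x_i/(j+1)$ and variance $\sum(x_i-\bar x)^2/((j+1)(j+2))$. For positive nodes, $\la\xi^{-j-1}\ra=1/\prod x_i$.

Let $x,y$ be independent with a compactly supported law $\mu$ which is not a Dirac mass. Set
\[
\lambda=\E|x-y|^2,\qquad S=|x-y|^2/\lambda,\qquad M_j=\E S^j,\qquad \cR=M_a^{1/a}/M_b^{1/b}.
\]
Among the dilates of $\mu$, the quantity $\E\,\overline w(|x-y|)$ is least when $\lambda^aM_a=\lambda^bM_b$, and it then equals
\begin{equation}\label{scale}
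-\lambda^bM_b=-\cR^{-ab/(a-b)}.
\end{equation}
So we must minimize $\cR$. For the simplex and the cross-polytope,
\begin{equation}\label{compare}
M_j^\Delta=d^{\,j-1},\qquad M_j^\Diamond=\frac{2n-2+2^j}{2n},\qquad
\log\frac{\cR^\Diamond}{\cR^\Delta}=2\big(\Theta_n(\al)-\Theta_n(\bt)\big),
\end{equation}
and the optimal dilates form the sets $\cP_{\Delta^n}$ and $\cP_{\Diamond^n}$.

\begin{lemma}[Location of the critical curve]\label{L:curve}
The function $\Theta_n$ has exactly one critical point, a minimum, and $\Theta_n(2)=\Theta_n(4)$. If $2<\bt<\al$ and $\Theta_n(\al)=\Theta_n(\bt)$, then $a<2$ and $\frac{14}5<a+b<3$.
\end{lemma}

\begin{proof}
Write $F(t)=2\Theta_n(2t)=g(t)/t$, where $g(t)=\log(1+\iota)+\log(1+(2^{t-1}-1)\iota)$. We have $(t^2F')'=tg''>0$ and $F(1)=F(2)$. This gives the first sentence, and $a<2$.

Next we show that $F'$ is strictly concave on $[1,2]$. With $\pi=2^t/(2n-2+2^t)$, for $t\le2$,
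\[
g''''=(\log2)^4\pi(1-\pi)(1-6\pi+6\pi^2)<\frac\pi4\le\frac1{2(n+1)}.
\]
Also $g(0)\ge1-e^{-g(0)}\ge\frac1{3(n+1)}$. Hence
\[
F'''(t)=-\frac{6g(0)}{t^4}+\int_0^1\sigma^3g''''(\sigma t)\,d\sigma<0\qquad(1\le t\le2).
\]
It follows that $F'(\frac32)>0$ and $F'(\frac{a+b}2)>0$. It also follows that $F(\frac32+\sigma)-F(\frac32-\sigma)$ is strictly concave on $[0,\frac12]$. This function vanishes at both ends, so $F(3-b)>F(b)=F(a)$, and $a+b<3$.

It remains to check that $F'(\frac75)<0$. With $c=2^{2/5}-1=0.3195\ldots$, this means
\[
\frac{1+c\iota}{\iota}\log\big((1+\iota)(1+c\iota)\big)>\frac75(1+c)\log2=1.2804\ldots
\]
For $n=2$ the left side is $1.284\ldots$. For $n\ge3$, the bound $\log(1+\sigma)\ge2\sigma/(2+\sigma)$ shows that it is at least $(1+c\iota)\big(\frac2{2+\iota}+\frac{2c}{2+c\iota}\big)$. This decreases on $[0,\frac13]$ and exceeds $1.284$ at $\iota=\frac13$.
\end{proof}

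Call $\mu$ \emph{normalized} if $\E x=0$ and $\E|x|^2=1$. In this case write $x=r_x\hat x$ with $|\hat x|=1$, and put
\[
J=\E\,x\otimes x-\iota\Id,\qquad R=\tfrac12\Var(r^2),\qquad D=R+|J|^2,
\]
where matrices carry the Hilbert--Schmidt norm. Expanding $|x-y|^4$ as in \cite[\S2]{DLM2} gives
\begin{equation}\label{second}
\E S=1,\qquad \E S^2=d+D.
\end{equation}
With $u=\hat x\cdot\hat y$, we also set
\[
\cC=\E\big[r_xr_y(1-u^2)u^2(u+\iota)^2\big].
\]

\begin{lemma}[Vanishing defects]\label{L:zero}
If $\mu$ is normalized and $D=\cC=0$, then $\mu$ is uniform on the vertices of a regular $n$-simplex or of a regular cross-polytope.
\end{lemma}

\begin{proof}
The measure lives on the unit sphere, has $J=0$, and all inner products on its support lie in $\{1,-1,0,-\iota\}$. For each $x\in\spt\mu$ we have $\int(1-u)(u+\iota)\,d\mu(y)=0$. If $-x\notin\spt\mu$, the integrand is nonnegative. Then every other point has inner product $-\iota$ with $x$, and centering gives $\mu(\{x\})=1/(n+1)$. If $-x\in\spt\mu$, no point has inner product $-\iota$ with $x$, because $+\iota$ is not allowed. Then the first two moments give $\mu(\{\pm x\})=1/n$, shared equally. Points of the two kinds cannot coexist, and the lemma follows.
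\end{proof}

The next statement is the heart of the paper. Its proof occupies \S\S\ref{S:sphere}--\ref{S:proof}. For $1<b<2$ we have $\Theta_n(\bt)<\Theta_n(2)$, that is, $M_b^\Diamond<M_b^\Delta$. So we may define
\[
c_*=\frac{M_a^\Delta-M_a^\Diamond}{M_b^\Delta-M_b^\Diamond}.
\]

\begin{proposition}[A moment inequality]\label{P:main}
Let $1<b<a<2$ with $\frac{14}5\le a+b\le3$, and let $c>0$ satisfy
\begin{equation}\label{crange}
1-\frac{0.086}{n+1}\le\Big(\frac c{c_*}\Big)^{1/(a-b)}\le1 .
\end{equation}
There is $\varepsilon>0$ such that every normalized $\mu$ with $S\le2.1d$ almost surely satisfies
\[
M_a-cM_b\ge M_a^\Diamond-cM_b^\Diamond+\varepsilon(D+\cC).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:classify}(ii) and (iii)]
Let $(\al,\bt)$ lie on the critical curve, or close to a given point of it, with $\cR^\Diamond\le\cR^\Delta$. By Lemma \ref{L:curve}, the exponents satisfy the hypotheses of Proposition \ref{P:main}. Let $\mu$ be a minimizer, so that $\cR\le\cR^\Diamond$.

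H\"older's inequality $M_b\le M_a^{(b-1)/(a-1)}$ gives
\begin{equation}\label{holder}
\cR\ge M_b^{(a-b)/(ab(b-1))},
\end{equation}
with equality for the simplex. Hence $M_b\le M_b^\Delta$, and \eqref{scale} yields $\lambda\ge1/d$. The number $\log(a/b)/(a-b)$ is the average of $1/t$ over $[b,a]$, so it is at most the average over $[1,1.8]$. By (C), the squared diameter is therefore less than $2.09$, and $S\le2.1d$.

By (D), $M_b$ is at least its value $\E(1-u)^b$ for the uniform measure on the sphere. In the binomial expansion the odd moments of $u$ vanish and the even terms are positive. Thus
\[
M_b\ge\underline M:=1+\tfrac12b(b-1)\iota,
\]
and likewise $M_b^\Diamond\ge\underline M$. For the nodes $1,1,d$ we have $\la\xi^{b-3}\ra\ge\la\xi^{-3}\ra=1/d$. So
\[
M_b^\Delta=d^{\,b-1}\le1+(b-1)\iota-\frac{(b-1)(2-b)\iota^2}{2d}=\underline M+\frac{(b-1)(2-b)}{2(n+1)} .
\]
Since $(b-1)(2-b)/b\le3-2\sqrt2$, it follows that
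\begin{equation}\label{ratio}
\Big(\frac{\underline M}{M_b^\Delta}\Big)^{1/b}\ge1-\frac{M_b^\Delta-\underline M}{b}>1-\frac{0.086}{n+1}.
\end{equation}

Consider the convex function $\Upsilon(M)=(\cR^\Diamond)^aM^{a/b}$. We have
\[
M_a\le\Upsilon(M_b),\qquad M_a^\Diamond=\Upsilon(M_b^\Diamond),\qquad M_a^\Delta\ge\Upsilon(M_b^\Delta).
\]
Take $c=\Upsilon[M_b^\Diamond,M_b]$. Then $M_a-cM_b\le M_a^\Diamond-cM_b^\Diamond$, and $\Upsilon'(\underline M)\le c\le c_*$. On the critical curve $c_*\le\Upsilon'(M_b^\Delta)$, so \eqref{ratio} gives
\[
\big(\Upsilon'(\underline M)/c_*\big)^{1/(a-b)}>1-\frac{0.086}{n+1}.
\]
This inequality does not involve $\mu$, and it persists near the curve by continuity. Thus \eqref{crange} holds. Proposition \ref{P:main} now gives $D=\cC=0$ for the normalization of $\mu$. Lemma \ref{L:zero} and \eqref{compare} finish the proof.
\end{proof}

\section{A three-point inequality on the sphere}\label{S:sphere}

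In this section $x$ is a random unit vector with $\E x=0$, and $f,g$ are bounded random variables on the same probability space. An independent copy is marked by $y$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and set
\begin{equation}\label{uvK}
u=x\cdot y,\qquad v=u+\iota,\qquad K=(1-u^2)uv,\qquad \Phi_x=x\otimes x-\iota\Id,\qquad J=\E\Phi .
\end{equation}
For a symmetric matrix $M$, the values of $x\cdot Mx$ lie in an interval of length at most $\sqrt2|M|$, so their variance is at most $|M|^2/2$. By duality,
\begin{equation}\label{half}
|\E\varphi\Phi|\le\|\varphi\|/\sqrt2\qquad\text{whenever }\E\varphi=0 .
\end{equation}

\begin{lemma}[Spherical inequality]\label{L:sphere}
Let $0\le\theta\le0.7$ and $\Sigma^2=2(1-\iota)\|f\|^2\|g\|^2-2|\E fg\Phi|^2$. Then
\begin{multline*}
\E\Big[K(1+2\theta v+\theta^2uv)-(f_xg_y+f_yg_x)(1-u^2)v(1+\theta u)\Big]\\
\ge-\tfrac12\Sigma^2-\sqrt{1-\iota}\,|J|\Sigma-\tfrac32|J|^2-\frac{1+2\theta}{\sqrt2}|J|\,\E|K|
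-\tfrac12|\E g|\,\|f\|-\sqrt2\,\iota\|g\|\,|\E f\Phi| .
\end{multline*}
\end{lemma}

When $J=0$ and $g=0$, this says $\E[K(1+2\theta v+\theta^2uv)]\ge0$. The function $K$ vanishes on both the simplex and the cross-polytope.

\begin{proof}
Let $e$ be $\iota$ times the component of $\Phi$ which is orthogonal in $L^2$ to all affine functions of $x$. Put
\[
F=v(\Phi_x-\Phi_y),\qquad H=e_x-e_y,\qquad \Gamma=(1+\theta u)F-H,
\]
and
\[
e^0_x=\E_yF=\iota(\Phi_x-J)-B_x,\qquad\text{where } B_x=\E_y[u\,\Phi_y].
\]
The difference $\ell=e^0-e$ is linear in $x$. Explicitly, $\ell=-\sum_kJ_k\,\E[\varphi_k\Phi]\,\varphi_k$, where $J_k$ are the eigenvalues of $J$, and $\varphi_k$ are the corresponding nonzero coordinate functions normalized in $L^2$. So \eqref{half} gives $\|\ell\|^2\le|J|^2/2$.

We have $|\Phi_x-\Phi_y|^2=2(1-u^2)$ and $(F,H)=\|H\|^2=2\|e\|^2$. Also
\[
K(1+2\theta v+\theta^2uv)=(1-u^2)v^2(1+\theta u)^2-\iota(1-u^2)v .
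\]
Therefore
\begin{equation}\label{square}
\E[K(1+2\theta v+\theta^2uv)]=\tfrac12\|\Gamma\|^2+\theta(uF,H)+T,\qquad T=\|e\|^2-\iota(e^0,\Phi).
\end{equation}
To estimate the last two terms, set
\[
j=x\cdot Jx,\qquad \tilde j=j-\E j,\qquad \pi=Jx-jx,\qquad \Xi=x\cdot Jy-\tfrac u2(j_x+j_y).
\]
Here $\E j=|J|^2$. The number
\[
V=\|\tilde j\|^2+\|\pi\|^2=\iota|J|^2+\Tr J^3-|J|^4
\]
is the variance of the $J_k$ under the weights $\iota+J_k$. Hence $V\le|J|^2/2$.

\smallskip\noindent\emph{The term $(uF,H)$.}
Since $(e,B)=0$ and $\E x=0$,
\[
(uF,H)=2\,\E\big[u^2(x\cdot e_xx-y\cdot e_xy)\big].
\]
For fixed $y$, the definition of $e$ as a projection gives
\[
\E_x[u^2\,y\cdot e_xy]=n\,\E_x(y\cdot e_xy)^2\le n\,\E_x|e_xy|^2=\E_x[u\,x\cdot e_xy].
\]
Averaging in $y$ yields $(uF,H)\ge-2\,\E[\pi\cdot ex]$. Since $\pi_x\cdot e^0_xx=-\E_y[uv\,\pi_x\cdot y]$, we obtain
\begin{equation}\label{uFH}
(uF,H)\ge2\,\E[uv\,\Xi]+2\,\E[\pi\cdot\ell x].
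\end{equation}

\smallskip\noindent\emph{The term $T$.}
As $\|e\|^2=\|e^0\|^2-\|\ell\|^2$,
\[
T+\|\ell\|^2=-(e^0,B)=\E[u^2\,x\cdot Jy].
\]
Next,
\[
\E[j\,x\cdot e^0x]=\iota|J|^2-\E[j_xu^2v],\quad
\E[x\cdot e^0x]=\iota(1-\iota-|J|^2),\quad
\E[u\,x\cdot Jy]=2\iota|J|^2+\Tr J^3 .
\]
Together these give
\[
\E[u^2\,x\cdot Jy]=\E[uv\,\Xi]-\E[\tilde j\,x\cdot e^0x]-\iota V .
\]
The kernel $\Psi_0=\frac12(j_y-j_x)(\Phi_x+\Phi_y)$ is pointwise orthogonal to $F$. Hence
\[
(\Gamma,\Psi_0)=-(H,\Psi_0)=\E[\tilde j\,x\cdot ex]+\E[j\Tr(eJ)].
\]
The last expectation equals $n\|\Tr(eJ)\|^2\ge0$. Thus
\begin{equation}\label{Tbound}
T\ge\E[uv\,\Xi]-(\Gamma,\Psi_0)-\E[\tilde j\,x\cdot\ell x]-\iota V-\|\ell\|^2 .
\end{equation}
We also note that $\|\Psi_0\|^2\le2(1-\iota)\|\tilde j\|^2\le(1-\iota)|J|^2$.

\smallskip\noindent\emph{Conclusion.}
Since $\ell$ is symmetric and $2\theta^2\le1$,
\[
\big|\E[(2\theta\pi-\tilde jx)\cdot\ell x]\big|\le\|\ell\|\sqrt V\le|J|^2/2 .
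\]
Let $J_\pm$ be the values of the quadratic form $J$ on the orthogonal unit vectors along $x\pm y$. Then $\Xi=\frac12(1-u^2)(J_+-J_-)$, so $|uv\,\Xi|\le|J||K|/\sqrt2$. By \eqref{square}--\eqref{Tbound},
\begin{equation}\label{almost}
\E[K(1+2\theta v+\theta^2uv)]\ge\tfrac12\|\Gamma\|^2-(\Gamma,\Psi_0)-\frac{1+2\theta}{\sqrt2}|J|\,\E|K|-\Big(1+\frac\iota2\Big)|J|^2 .
\end{equation}

Finally, let $\Psi=f_xg_y\Phi_x-f_yg_x\Phi_y$. Then $\|\Psi\|=\Sigma$, and
\[
\E\big[(f_xg_y+f_yg_x)(1-u^2)v(1+\theta u)\big]=(\Gamma,\Psi)+(H,\Psi).
\]
We have $\|e\|\le\iota\sqrt{1-\iota}$, and $|\E ge|\le\iota\|g\|/\sqrt2$ by \eqref{half}. So
\[
(H,\Psi)=2\,\E g\;(e,f\Phi)-2\Tr\big(\E[ge]\,\E[f\Phi]\big)\le\tfrac12|\E g|\,\|f\|+\sqrt2\,\iota\|g\|\,|\E f\Phi| .
\]
Subtract $(\Gamma,\Psi)+(H,\Psi)$ from \eqref{almost}, and use
\[
\tfrac12\|\Gamma\|^2-(\Gamma,\Psi+\Psi_0)\ge-\tfrac12\big(\Sigma+\sqrt{1-\iota}\,|J|\big)^2.\qedhere
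\]
\end{proof}

\section{Estimating the potential}\label{S:potential}

Fix $a,b,c$ as in Proposition \ref{P:main}. Put
\[
p=2-a,\qquad q=2-b,\qquad \bar m=\tfrac{p+q}2,\qquad k=\tfrac{q-p}2 .
\]
Then $0<p<q<1$, $\frac12\le\bar m\le\frac35$ and $k\le1-\bar m$.

Let $h$ be a positive multiple of $s^a-cs^b$, and let $\phi(s)=h(s)/s$. The function $\phi$ has a single inflection point $s_0$, which is proportional to $c^{1/(a-b)}$. We write $z=s_0/s$; inside an average $\la\cdot\ra$, we write $z=s_0/\xi$. For a polynomial $\Pi(m)$, set
\begin{equation}\label{brace}
\{\Pi\}=\frac{\Pi(q)z^q-\Pi(p)z^p}{q-p}
=z^{\bar m}\cosh(k\log z)\Big(\Pi[p,q]+\frac{\Pi(p)+\Pi(q)}2\,\frac{\tanh(k\log z)}k\Big).
\end{equation}
We choose the multiple so that $\phi''=6z\{1\}$. Then
\begin{equation}\label{derivs}
\phi'(s_0)=\frac{6s_0}{pq},\qquad \phi^{(j+2)}=\frac{6z}{(-s)^j}\{(1+m)\cdots(j+m)\},\qquad h'''=-6G(z),
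\end{equation}
where $G(z)=z\{m-2\}$. For $z\le1$, formula \eqref{brace} gives
\begin{equation}\label{semiconvex}
-z\{1\}\le z(1-z).\qquad\text{In particular, }\phi''\ge-\tfrac32\text{ on }(0,\infty).
\end{equation}

Define
\[
A=\phi[1,d],\qquad \chi(s)=\phi(s)-\phi(1)-A(s-1),\qquad Q(s)=s\chi(s),\qquad \psi(s)=s\chi'(s).
\]
Thus $h(s)=(\phi(1)-A)s+As^2+Q(s)$. For $0<s\le2$, put $u=1-s$, and define $v$ and $K$ as in \eqref{uvK}, so that $v=d-s$. Newton's interpolation formula gives
\begin{equation}\label{newton}
Q(s)=\kappa\,suv+K\big(\omega_0+\omega_1v+\omega_2(s)uv\big),
\end{equation}
where
\[
\kappa=\phi[1,d,2],\quad \omega_0=-\phi[1,d,d,2],\quad \omega_1=\phi[1,1,d,d,2],\quad \omega_2(s)=-\phi[1,1,d,d,2,s].
\]
We also set
\[
\theta=\frac{\omega_1}{2\omega_0},\qquad \rho(s)=d\big(\omega_2(s)-\theta^2\omega_0\big),\qquad \gamma=-\psi[1,d,2],\qquad X(s)=\theta\gamma-\psi[1,d,2,s].
\]
By \eqref{second} and \eqref{newton}, $\E h(S)$ for the cross-polytope exceeds its value for the simplex by $\kappa\iota(1-\iota)$. So $\kappa=0$ exactly when $c=c_*$.

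\begin{lemma}[The third derivative and the inflection point]\label{L:G}
We have $G(1)=1$, $0\le G'(1)\le0.2$ and $G\le1.022$. The derivative $G'$ changes sign once, at a point of $[1,e^{0.1}]$. Moreover $G''\le0$ on $[1,\infty)$, and $G''\ge-2.5$ on $[0.6,1.5]$. Finally,
\[
1.2+0.289\,\iota\le s_0\le\frac{4+\iota}3,\qquad -0.09\le\kappa\le0 .
\]
\end{lemma}

\begin{proof}
We have $G'=-\{2+m-m^2\}$, so $G'(1)=p+q-1$. Its only zero satisfies
\[
0\le\log z=\frac1{q-p}\log\frac{2+p-p^2}{2+q-q^2}\le\frac{p+q-1}2 .
\]
Next, $G''=-\{\Pi\}/z$ with $\Pi=2m+m^2-m^3$, which is nonnegative and increasing on $[0,1]$. So $G$ is concave on $[1,\infty)$, and $G\le1+0.2(e^{0.1}-1)\le1.022$.

For this $\Pi$ we have $\Pi[p,q]\le2.25$ and $1\le\frac12(\Pi(p)+\Pi(q))\le1.35$. Now use \eqref{brace} and $1+\sigma\le e^\sigma$. On $[1,1.5]$ we get $-G''\le2.25\cdot1.021\,z^{0.2}$, and on $[0.6,1]$ we get $-G''\le2.25\cdot1.033\,z^{-0.07}$. Both are less than $2.5$.

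For the nodes $1,d,2$ we have $\kappa=3\la z\{1\}\ra$. This vanishes when $s_0$ equals
\[
s_*=\big(\la\xi^{-1-p}\ra/\la\xi^{-1-q}\ra\big)^{1/(q-p)},
\]
and is negative for smaller $s_0$. By log-convexity of moments,
\[
\frac{6d}{3d+2}=\frac{\la\xi^{-3}\ra}{\la\xi^{-4}\ra}\le s_*\le\la\xi\ra=\frac{4+\iota}3 .
\]
Condition \eqref{crange} says that $1-0.086\,\iota/d\le s_0/s_*\le1$, and the bounds on $s_0$ follow. Lastly, for $s_0\le s_*$,
\[
\frac{d\kappa}{d\log s_0}=-\tfrac12\la\xi\phi'''\ra=3\la G\ra+3\kappa\le3.07 .
\]
Hence $\kappa\ge3.07\log(1-0.086/3)>-0.09$.
\end{proof}

We record some consequences. We have $1.2\le s_0\le1.5$, so that $z\in[0.6,1.5]$ for $s\in[1,2]$. Also
\begin{equation}\label{szero}
d/s_0\le1.116,\qquad d/s_0^2\le0.83,\qquad s_0^2/d\le\tfrac{16}9,\qquad s_0^4/d\le\tfrac{27}8,\qquad s_0^2\le(2d)^{5/6}.
\end{equation}
On $[0.6,1.5]$,
\begin{equation}\label{Glower}
G(z)\ge1+G'(1)(z-1)-1.25(z-1)^2>0 .
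\end{equation}

\begin{lemma}[Interpolation coefficients]\label{L:coeff}
We have
\[
0.82\le d\omega_0\le1.022,\qquad -0.157\le d(\omega_1-\omega_0)\le0.131,\qquad 2.54\le\gamma\le3.07 .
\]
In particular $0.4\le\theta\le0.58$ and $1\le\theta\gamma\le1.781$. Moreover, $\rho(s)\ge0.27/s$ on $[1,2]$, and $\rho\ge0.3$ on $(0,1]$.
\end{lemma}

\begin{proof}
Leibniz' rule for $h=s\phi$ gives
\begin{gather*}
d\omega_0=\kappa-h[1,d,d,2],\qquad \omega_1-\omega_0=h[1,1,d,d,2],\\
s\,\omega_2(s)=\omega_1-h[1,1,d,d,2,s].
\end{gather*}
Thus $d\omega_0=\kappa+\la G\ra$ with nodes $1,d,d,2$. Since $\psi''=h'''-\phi''$, also $\gamma=\kappa+3\la G\ra$ with nodes $1,d,2$. For both sets of nodes, $\la z\ra\ge s_0/\bar x\ge0.89$ and
\[
\la(z-1)^2\ra\le\Var\xi+(\bar x-s_0)^2 .
\]
By Lemma \ref{L:G}, the right side is at most $0.05$ for the first set and $0.08$ for the second. The bounds on $d\omega_0$ and $\gamma$ now follow from \eqref{Glower} and Lemma \ref{L:G}.

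Next, $h''''=6z^2G'/s_0$, so $\epsilon:=d(\omega_1-\omega_0)$ equals $\frac d{4s_0}\la z^2G'\ra$. On $[0.6,1.5]$, Lemma \ref{L:G} gives
\[
-\tfrac{10}{27}z^5\le-2.5z^2(z-1)_+\le z^2G'\le\max_{\sigma>0}\sigma^2(2.7-2.5\sigma)\le0.467 .
\]
Since $\la z^5\ra=s_0^5/(2d^2)$, the bounds on $\epsilon$ follow from \eqref{szero}.

Similarly, on $[0.6,1.5]$,
\[
h^{(5)}=-\frac{6z^3(zG''+2G')}{s_0^2}\le\frac{15}{s_0^2}\max(z^4,z^6)\le\frac{15}{s_0^2}\Big(z^6+\frac4{27}\Big).
\]
For $s\in[1,2]$ this yields $d\,h[1,1,d,d,2,s]\le0.211/s+0.016$. Hence
\[
\rho(s)\ge d\omega_0\Big(\frac1s-\frac14\Big)+\epsilon\Big(\frac1s-\frac12\Big)-\frac{\epsilon^2}{4d\omega_0}-\frac{0.016}s-\frac{0.211}{s^2},
\]
and so $s\rho(s)\ge0.647-0.211/s-0.135s$. This concave function exceeds $0.3$ at $s=1$ and $0.27$ at $s=2$.

Finally, $\phi^{(6)}\ge0$ on $(0,2]$ by \eqref{derivs}. Indeed $\log z>-1$ there, while the logarithmic derivative of $(1+m)\cdots(4+m)$ exceeds $1$ on $[0,1]$. So $\omega_2$ and $\rho$ are nonincreasing on $(0,2]$.
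\end{proof}

\begin{lemma}[The response to dilation]\label{L:X}
For $0<s\le2$,
\[
\frac34s^3+\frac{9\,s(2-s)X(s)^2}{16\rho(s)}\le4.2+2.3s .
\]
\end{lemma}

\begin{proof}
With $N=\{m^2-1\}$ and nodes $1,d,2,s$, we have $\psi[1,d,2,s]=\la z^2N\ra/s_0$. Only values $z\ge0.6$ occur. Note that
\begin{equation}\label{N}
N=(p+q)z^p-(1-q^2)\{1\}=(p+q)z^q-(1-p^2)\{1\}.
\end{equation}

\smallskip\noindent\emph{Lower bound for $X$.}
By \eqref{N} and \eqref{semiconvex}, $z^2N\le1.2z+(1-z)$ for $z\le1$, and $z^2N\le1.2z^{2.6}$ for $z\ge1$. In both cases $z^2N\le1.2+0.78z^3$. By the inequalities of H\"older and Cauchy--Schwarz,
\[
\la\xi^{-3}\ra=\int_0^\infty\frac{3\,d\sigma}{(1+\sigma)(d+\sigma)(2+\sigma)(s+\sigma)}
\le\int_0^\infty\frac{3\,d\sigma}{((2d)^{1/3}+\sigma)^3(s+\sigma)}\le\frac{3(2d)^{-5/6}}{\sqrt{5s}} .
\]
With \eqref{szero} and $\theta\gamma\ge1$, this gives $X\ge-1.05/\sqrt s$.

\smallskip\noindent\emph{Upper bound for $X$.}
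Formula \eqref{brace} gives $N\ge\sqrt z$ on $[0.6,1]$, and $N\ge\sqrt z(1-\frac34\log z)$ on $[1,3]$. Now $z^{5/2}\ge z-\frac13$. Also, the unimodal function $z^{3/2}(1-\frac34\log z)$ exceeds $\frac89$ at $z=1$ and at $z=3$. Hence $z^2N\ge z-\frac13$ on $[0.6,3]$. For $z>3$, \eqref{N} gives
\[
N\ge1-2(1-q)z^q\log z\ge1-\tfrac2ez,\qquad\text{so}\qquad z^2N\ge z-\tfrac13-0.74z^3 .
\]
Since $z>3$ forces $\xi<\frac12$, Jensen's inequality yields
\[
X\le1.781-\frac4{3+d+s}+\frac1{3.6}+0.74\,s_0^2\,\la\xi^{-3}1_{\xi<1/2}\ra .
\]
Thus $X\le1.45$ on $[1,2]$, and $X\le1.34$ on $[\frac12,1]$.

For $s<\frac12$, the density of $\xi$ on $[s,1]$ is
\[
\frac{3(\xi-s)^2}{(1-s)(d-s)(2-s)}\le\frac{3(\xi-s)^2}{2d(1-2s)^2}.
\]
Comparison of power series in $1-2s$ shows that
\[
\int_s^{1/2}\frac{(\xi-s)^2}{\xi^3}\,d\xi=\sum_{j\ge3}\frac{(1-2s)^j}j\le\frac23(1-2s)^2\big((2s)^{-1/2}-1\big).
\]
Using \eqref{szero}, we get $X\le1.34+1.32((2s)^{-1/2}-1)\le1.34/\sqrt{2s}$.

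\smallskip
We conclude that $s(2-s)X^2\le2.21$ on $(0,1]$, and $|X|\le1.45$ on $[1,2]$. By Lemma \ref{L:coeff}, the left side in the statement is at most $0.75s^3+4.15$ on $(0,1]$, and at most $8.8s^2-3.65s^3$ on $[1,2]$. The maximum of $8.8s^2-3.65s^3-2.3s$ on $[1,2]$ is less than $4.1$.
\end{proof}

\begin{lemma}[The quadratic part dominates]\label{L:Q}
We have $A\ge19.7+4.8\iota$. For $0<s\le2.1d$,
\[
Q'(s)\ge-4.2-4.8\,\iota s,\qquad Q(s)\ge-0.18-4.11(s-2)_+ .
\]
Moreover $\psi(d)\ge0\ge\psi(2)$ and $0\le-\psi[d,2]\le6$.
\end{lemma}

\begin{proof}
Let $\chi_0$ be $\phi$ minus its tangent line at $s_0$, and let $Q_0=s\chi_0$. Then $\chi_0'\le0$. The function $Q_0$ vanishes to third order at $s_0$, and $Q_0'''=-6G$. Hence
\[
|Q_0(s)|\le1.022|s-s_0|^3\ \text{ on }[1,2],\qquad Q_0'(s)\ge-3.07(s-s_0)^2\ \text{ on }(0,\infty).
\]
Let $\delta=\phi'(s_0)-A$. Since $\kappa\le0$, we have $A\ge\phi[1,2]$. Therefore
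\[
0\le\delta\le\chi_0(1)-\chi_0(2)\le1.022\big((s_0-1)^3+\tfrac12(2-s_0)^3\big)\le0.27 .
\]
As $pq\le0.36$, the bound on $A$ follows from \eqref{derivs} and Lemma \ref{L:G}.

\smallskip\noindent\emph{The bound on $Q'$.}
We have
\[
Q'=Q_0'-\chi_0(1)+\delta(2s-1)\ge Q_0'-0.4 .
\]
On $[s_0,2.1d]$, concavity reduces the claim to the two endpoints. At $s_0$ it is clear, and at $2.1d$ it follows from
\[
0.4+3.07(0.9+1.811\iota)^2\le4.2+10.08\,\iota(1+\iota).
\]
For $s\le s_0$, consider $P(\sigma)=Q_0'(s_0e^{-\sigma})/(6s_0^2)$ with $\sigma\ge0$. Since $h'$ is a combination of $s^{1-p}$ and $s^{1-q}$, \eqref{derivs} gives
\[
P''+(2-p-q)P'+(1-p)(1-q)P=1-2e^{-\sigma},\qquad P(0)=P'(0)=0 .
\]
The function $G$ has only one positive zero, so by Rolle's theorem $\{P<0\}$ is an interval starting at $0$. On this interval, integration gives $P'+0.8P\ge\sigma-2+2e^{-\sigma}$. The right side is at least $-0.307$, and it is positive for $\sigma\ge1.6$. Hence $P\ge-0.307(1-e^{-1.28})/0.8>-0.28$, and $Q'\ge-3.78-0.4$.

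\smallskip\noindent\emph{The bound on $Q$.}
On $(0,1]$, \eqref{newton} and Lemma \ref{L:coeff} give $Q\ge\kappa\,suv\ge-0.18$. For $s\ge1$ we use
\[
Q(s)=(s-1)(s-d)\big(2\kappa-(s-2)\la G\ra\big),
\]
with nodes $1,d,2,s$. On $[1,2]$ this is at least $-0.18$. On $[2,2.1d]$ we have $(s-1)(s-d)\le\min\{3.55,\,1+2.65(s-2)\}$, and the claim follows.

\smallskip\noindent\emph{The bounds on $\psi$.}
We have $\chi'(d)=\iota(\kappa+(1-\iota)\omega_0)>0$ and $\chi[d,2]=\kappa\le0$. Since $\chi'$ first increases and then decreases, $\chi'(2)\le0$. Finally, by \eqref{semiconvex},
\[
-\psi[d,2]=\frac{d\chi_0'(d)-2\chi_0'(2)}{1-\iota}-\delta\le4\cdot\tfrac32(2-s_0)\le6 .\qedhere
\]
\end{proof}

\section{Proof of the moment inequality}\label{S:proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
By \eqref{second} and \eqref{newton}, it suffices to show that
\begin{equation}\label{goal}
\cF:=AD+\E Q(S)-\kappa\iota(1-\iota)\ge0.2D+\cC/2000 .
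\end{equation}
We have $\E(S-2)_+\le\E(r_x^2+r_y^2-2)_+\le\sqrt R$. If $D\ge\frac1{16}$, then Lemma \ref{L:Q} gives
\[
\cF\ge19.7D-4.11\sqrt D-0.18\ge0.38D,
\]
while $\cC\le\frac9{16}\le9D$. So we may assume $D\le\frac1{16}$.

\smallskip\noindent\emph{Step 1: projection to the sphere.}
Put $\eta=r-1$ and $\bar r=\E r$, and set
\[
R_0=\tfrac12\E\eta^2=1-\bar r,\qquad R_1=\E r\eta^2,\qquad R_2=\tfrac12\E r^2\eta^2,\qquad Y=\sqrt{2R_1}.
\]
Then $R=R_0+R_1+R_2$ and $R_1\le2\sqrt{R_0R_2}$. In particular $Y^2\le R\le\frac1{16}$.

Under the probability measure $\hat\mu=r\mu/\bar r$, the unit vector $\hat x$ has mean zero. Define $u,v,K,\Phi$ by \eqref{uvK} with $\hat x,\hat y$ in place of $x,y$. Let $\hat J$ be the mean of $\Phi$ under $\hat\mu$, and let $Z_0=\bar r|\hat J|$. The symbol $\E$ still refers to $\mu$, so that $J=\E r^2\Phi$ and $\bar r\hat J=\E r\Phi$. Put
\[
s=1-u,\qquad t=r_xr_y,\qquad \tau=t-1,\qquad \zeta=\tfrac12(r_x-r_y)^2,\qquad\text{so that}\quad S=ts+\zeta .
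\]
Note that $\E[t\,\cdot\,]$ is $\bar r^2$ times the expectation under $\hat\mu\otimes\hat\mu$.

We have $\E\zeta\le2R_0$ and $\E\zeta S\le\frac14\E(r_x^2-r_y^2)^2=R$. So Lemma \ref{L:Q} gives
\begin{equation}\label{step1}
AD+\E Q(S)\ge19.7D-8.4R_0+\E Q(ts).
\end{equation}

\smallskip\noindent\emph{Step 2: a pointwise inequality.}
By \eqref{semiconvex},
\[
Q(ts)=ts\chi(ts)\ge t\big(Q(s)+\tau s\psi(s)-\tfrac34s^3\tau^2\big).
\]
If $\Lambda$ is the affine function which agrees with $\psi$ at $d$ and $2$, then
\[
s\psi(s)=s\Lambda(s)-\gamma(1-u^2)v(1+\theta u)+XK .
\]
Also, by \eqref{newton},
\[
Q(s)=\kappa\,suv+\omega_0K(1+2\theta v+\theta^2uv)+\frac\rho dKuv .
\]
We split the nonnegative last term using $\frac1d\ge\frac49+\frac{0.49}{d^2}+\frac{0.01}{d^2}$.

For the first part, completing the square and applying Lemma \ref{L:X} gives
\[
\tfrac49\rho Kuv+\tau XK-\tfrac34s^3\tau^2\ge-(6.5-2.3u)\tau^2 .
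\]
For the second part, Lemma \ref{L:coeff} gives $d\omega_0(1+2\theta)\le2.175$ and $(1-u^2)/\rho\le4.39$. Hence
\[
\frac{0.49}{d^2}\rho Kuv\ge\omega_0\frac{1+2\theta}{\sqrt2}|\hat J||K|-5.3|\hat J|^2 .
\]
The third part is at least $Kuv/2000$. Altogether,
\begin{equation}\label{step2}
\E Q(ts)\ge I_1+I_2+I_3-I_4-5.3Z_0^2+\cC/2000,
\end{equation}
where
\begin{gather*}
I_1=\kappa\,\E[t\,suv],\qquad I_2=\E[t\tau s\Lambda(s)],\qquad I_4=\E[t\tau^2(6.5-2.3u)],\\
I_3=\omega_0\,\E\Big[t\Big(K(1+2\theta v+\theta^2uv)-\frac\gamma{\omega_0}\tau(1-u^2)v(1+\theta u)+\frac{1+2\theta}{\sqrt2}|\hat J||K|\Big)\Big].
\end{gather*}

\smallskip\noindent\emph{Step 3: the four terms.}
Since $\E tu=0$, $\E tu^2=\iota\bar r^2+Z_0^2$ and $\E tu^3\ge0$, we have
\[
I_1\ge\kappa\iota(1-\iota)-0.09Z_0^2 .
\]
Expanding in moments and using Lemma \ref{L:Q},
\[
I_2=\psi(d)(1-\bar r^2)-\psi(2)|\E r^2\hat x|^2-\psi[d,2](Z_0^2-|J|^2)\ge-6(|J|^2-Z_0^2)_+ .
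\]

For $I_4$, we have $\E r^3=1+R_0+R_1$, whence $\E t\tau^2=2R_1+(R_0+R_1)^2+R_0^2$. Also
\[
-\E tu\tau^2=2|\E r^2\hat x|^2-|2\E r^2\hat x+\E r\eta^2\hat x|^2\le|\E r\eta^2\hat x|^2\le R_1^2 .
\]
Therefore
\[
I_4\le13R_1+13(R_0+R_1)^2\le13R_1+\tfrac{13}{16}(R_0+R_1).
\]

For $I_3$, apply Lemma \ref{L:sphere} under $\hat\mu$ with $f=\frac{r+1}2$ and $g=\frac\gamma{\omega_0}\eta$. Then $f_xg_y+f_yg_x=\gamma\tau/\omega_0$. Put $U=|\E rf\eta\Phi|$. We have
\[
\E rf^2=1+\tfrac14R_1\le1.008,\qquad \E r\eta=R_0,\qquad |\E rf\Phi|\le\tfrac12(|J|+Z_0),
\]
and $\gamma^2/(2\omega_0)\le5.75d$ by Lemma \ref{L:coeff}. With $Z=\max(|J|,Z_0)$, the lemma gives
\[
-I_3\le5.75d\big(1.008(1-\iota)Y^2-2U^2\big)+3.1(1-\iota)YZ+1.54Z_0^2+1.55R_0+3.1\,\iota YZ .
\]

Inserting these bounds in \eqref{step2} and \eqref{step1}, we obtain
\begin{equation}\label{step3}
\cF\ge19.7D-10.77R_0-13.82R_1-\Omega+\cC/2000,
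\end{equation}
where $\Omega=5.8Y^2-11.5U^2+3.1YZ+7Z^2$.

\smallskip\noindent\emph{Step 4: comparing $\hat J$ with $J$.}
Write $Z=|J|+w$ with $w\ge0$. The matrix $J-\hat J$ is the $\hat\mu$-mean of $(\bar rr-1)\Phi$. Under $\hat\mu$, the function $\bar rr-1$ has mean zero and variance at most $R_1$. So \eqref{half} gives $w\le Y/2$. The identity
\[
\E rf\eta\Phi=J-\bar r\hat J+\tfrac12\E r\eta^2\Phi
\]
gives $w\le U+\frac12R_1\le U+Y/16$. Hence
\[
11.5U^2\ge10UY-2.18Y^2\ge10wY-2.81Y^2 .
\]
The resulting upper bound for $\Omega$ is convex in $w$. Evaluating it at $w=0$ and $w=Y/2$ gives
\[
\Omega\le\max\{8.61Y^2+3.1Y|J|,\ 6.91Y^2+10.1Y|J|\}+7|J|^2\le9Y^2+19.5|J|^2 .
\]
Now \eqref{step3} becomes
\[
\cF\ge0.2D+\big(8.73R_0-12.32R_1+19.5R_2\big)+\cC/2000 .
\]
The bracket is nonnegative, because $R_1\le2\sqrt{R_0R_2}$ and $12.32^2<8.73\cdot19.5$. This proves \eqref{goal}.
\end{proof}

\section{The transition threshold}

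\begin{proof}[Proof of Theorem \ref{T:threshold}]
Suppose first that $\Theta_n(\al)<\Theta_n(\bt)$. If $n\ge2$, the cross-polytope has lower energy than the simplex, by \eqref{compare}. If $n=1$, then $\overline w(\frac12)<-\frac12$, so moving a little mass to the midpoint lowers the energy of the simplex.

Now suppose that $\Theta_n(\al)\ge\Theta_n(\bt)$. The case $\bt=2$ is covered by (B), so let $\bt>2$. By unimodality, $\al$ exceeds the minimum point of $\Theta_n$, and there is a pair $2<\bt'<\al'$ with
\[
\Theta_n(\al')=\Theta_n(\bt'),\qquad \al'\le\al,\qquad \bt'\le\bt .
\]
Simplices minimize at $(\al',\bt')$ by Theorem \ref{T:classify}, and hence at $(\al,\bt)$ by (A).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:EL}]
Minimizers satisfy the Euler--Lagrange condition, so $\underline\al^+_{\Delta^n}\le\al_{\Delta^n}$. For $n=1$, the condition fails at the midpoint whenever $\Theta_1(\al)<\Theta_1(\bt)$. This gives equality.

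Let $n\ge2$, $2<\bt<\bt_n$ and $\al=\al_{\Delta^n}(\bt)$. Let $\nu\in\cP_{\Delta^n}$ be centered, with vertices $x_i$. We claim that the vertices are the only minimum points of $W_{\al,\bt}*\nu$. Suppose that $y$ is another one. Moving mass $m$ from $x_i$ to $y$ changes the energy by $-m^2W_{\al,\bt}(y-x_i)$, so $W_{\al,\bt}(y-x_i)\le0$ for all $i$. Therefore the measures $\mu_m=(1-m)\nu+m\delta_y$ satisfy $S\le2.1d$ for small $m$.

The energy of $\mu_m$ exceeds the minimum by $O(m^2)$. In the notation of \S\ref{S:reduction}, this gives $M_a\le\Upsilon(M_b)+O(m^2)$. By \eqref{holder}, it also gives $M_b^\Diamond<M_b\le M_b^\Delta+O(m^2)$. Since $\Upsilon$ lies below its chord on $[M_b^\Diamond,M_b^\Delta]$, we get
\[
M_a-c_*M_b\le M_a^\Diamond-c_*M_b^\Diamond+O(m^2).
\]
Proposition \ref{P:main} now shows that $D+\cC=O(m^2)$ for the normalization of $\mu_m$. The atom at $y$ has mass $m$. Letting $m\to0$, we see that $y$ lies on the circumscribed sphere, and that $\hat y\cdot\hat x_i\in\{-1,0,-\iota\}$ for every $i$. These inner products sum to zero, so they all vanish. This is impossible, and the claim follows.

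Since $\bt>2$, the function $W_{\al',\bt}*\nu$ depends continuously on $\al'$ in $C^2_{\rm loc}$. For every $\al'>\bt$, the vertices are critical points with a common negative value. The Hessian at $x_i$ is a positive multiple of the positive definite matrix $\sum_j(x_i-x_j)\otimes(x_i-x_j)$. Outside a fixed ball, the function is positive. Hence the vertices remain its minimum points for all $\al'$ near $\al$, and $\underline\al^+_{\Delta^n}(\bt)<\al$.
\end{proof}

\end{document}
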